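\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\sm}{\setminus}

\title{Maximum number of colourings of critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2017, Fox, He and Manners asked how many $k$-colourings a $k$-critical graph on $n$ vertices can have. We determine the maximum up to a factor polynomial in $n$, for every $k\ge4$ and for every fixed number $x\ge k$ of colours. It equals $(x-1)^{n-\mu+O(\log n)}$, where $\mu=((k-2)!\,n)^{1/(k-2)}$. We also show that the largest independence number of a $k$-critical graph on $n$ vertices is $n-\mu+O(\log n)$, which gives the sharp constant in a theorem of Lov\'asz from 1973.
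\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and a positive integer $x$, let $P_G(x)$ count the maps from $V(G)$ to $\{1,\dots,x\}$ that take different values on adjacent vertices. These maps are the \emph{$x$-colourings} of $G$, and $P_G$ is its \emph{chromatic polynomial}. Following Knox and Mohar \cite{KM1,KM2}, we put $y=x-1$ and $Q_G(y)=P_G(y+1)$.

Colouring along a spanning tree shows that a connected graph on $n$ vertices satisfies
\begin{equation}\label{eq:tree}
  Q_G(y)\le (y+1)y^{n-1}.
\end{equation}
Tomescu \cite{To71,To90} conjectured that if $G$ has chromatic number $k\ge4$ and $x\ge k$, then the right-hand side can be lowered to $x(x-1)\cdots(x-k+1)y^{n-k}$. Knox and Mohar \cite{KM1,KM2} proved this for $k=4$ and $k=5$, and Fox, He and Manners \cite{FHM} proved it for $x=k$. A recent preprint of Sun, Wang and Zeng \cite{SWZ} covers the remaining cases. Graphs of higher connectivity are treated in \cite{EEFH}.

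For fixed $k$ and $x$, Tomescu's bound gains only a constant factor over (\ref{eq:tree}). It is attained by a clique with trees attached, where almost all vertices are irrelevant to the chromatic number. Call a graph \emph{$k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colourable. The following problem is posed in the last section of \cite{FHM}.

\begin{question}[Fox, He and Manners, 2017]\label{q:FHM}
How large can $P_G(k)$ be if $G$ is a $k$-critical graph on $n$ vertices?
\end{question}

As reported in \cite{FHM}, Knox and Mohar announced the upper bound $(k-1)^{n-c\log n}(k-2)^{c\log n}$, which gains a power of $n$ over (\ref{eq:tree}). We know of no better asymptotic bound. The entropy method of \cite{FHM} gains an exponential factor, but only for those critical graphs in which any two vertices agree in less than a $1/(k-1)$ fraction of the $k$-colourings; see \cite[Section~2]{EEFH}.

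Question~\ref{q:FHM} turns out to be tied to an older problem, which goes back to Gallai: how large can an independent set in a critical graph be? Let $\tau_k(n)$ be the minimum of $n-\alpha(G)$ over the $k$-critical graphs $G$ on $n$ vertices, where $\alpha$ is the independence number. After work of Brown and Moon \cite{BM} and of Simonovits \cite{Si}, Lov\'asz found the correct power of $n$. The history is surveyed in \cite{SS}.

\begin{thm}[Lov\'asz \cite{Lo73}]\label{thm:Lovasz}
Let $k\ge4$. Then $\tau_k(n)\ge\frac k6\,n^{1/(k-2)}$ for all large $n$, and $\tau_k(n)\le 2k\,n^{1/(k-2)}$ for infinitely many $n$.
\end{thm}

We answer Question~\ref{q:FHM} up to a polynomial factor, and we allow any number $x\ge k$ of colours. Let $f_k(n,x)$ be the maximum of $P_G(x)$ over the $k$-critical graphs on $n$ vertices, and put
$$
  \mu=\bigl((k-2)!\,n\bigr)^{1/(k-2)}.
$$

\begin{thm}\label{thm:main}
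Let $x\ge k\ge4$ be integers. There is a constant $C=C(k,x)$ such that, for all sufficiently large $n$,
$$
  n^{-C}(x-1)^{n-\mu}\ \le\ f_k(n,x)\ \le\ C\,(x-1)^{n-\mu}.
$$
The upper bound holds more generally for vertex-critical graphs of chromatic number $k$.
\end{thm}

For instance, $f_4(n,4)=3^{\,n-\sqrt{2n}+O(\log n)}$. The lower bound comes from the next result, which also closes the gap between the constants in Theorem~\ref{thm:Lovasz}.

\begin{thm}\label{thm:cover}
Fix $k\ge4$. For all sufficiently large $n$, some $k$-critical graph on $n$ vertices has disjoint independent sets $Y$ and $Z$ such that $|Z|\ge n-\mu-O(\log n)$ and all neighbours of $Z$ lie in $Y$. Moreover,
$$
  \mu-(k-2)!\ \le\ \tau_k(n)\ \le\ \mu+O(\log n).
$$
\end{thm}

The upper bound in Theorem~\ref{thm:main} rests on the main idea of \cite{KM2}. There, four or five vertices are deleted, and the colourings of the remaining graph are sorted by the repeated colours in the neighbourhoods of the deleted vertices. Colourings with many extensions come from a graph in which vertices have been identified, and each identification costs a factor of $y$. We apply this to an independent set that contains almost all the vertices, and we use criticality to show that about $\mu$ identifications are needed.

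\section{Preliminaries}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, $N(v)$ for the neighbourhood of a vertex $v$, and $[t]$ for $\{1,\dots,t\}$. The smallest size of a vertex cover is $\tau(G)=|G|-\alpha(G)$. A graph is \emph{$k$-vertex-critical} if it has chromatic number $k$ and becomes $(k-1)$-colourable when any vertex is deleted. Such a graph is connected and has minimum degree at least $k-1$. Throughout, $k\ge4$ is fixed and
$$
  d=k-2\ge2,\qquad\text{so that}\qquad \mu^d=d!\,n .
$$
Constants implicit in $O(\cdot)$ may depend on $k$.

The \emph{Haj\'os sum} of disjoint graphs $G_1$ and $G_2$ is formed by deleting an edge $a_ib_i$ from each $G_i$, identifying $a_1$ with $a_2$, and adding the edge $b_1b_2$. We use the classical fact that a Haj\'os sum of two $k$-critical graphs is $k$-critical (see \cite{ST}). It implies that $k$-critical graphs of every order at least $k+2$ exist. For $k=4$ take the odd wheels and their Haj\'os sums with $K_4$, and for larger $k$ join these graphs completely to $K_{k-4}$.

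The \emph{rank} of a partition $\mP$ of a set $U$ is $|U|-|\mP|$. It is the number of identifications needed to turn each part into a single vertex. Our first lemma is the counting argument of \cite[Lemmas~2.1 and~3.1]{KM2}, written for an independent set of any size.

\begin{lemma}\label{lem:identify}
Let $y\ge2$ be an integer, let $G$ be a connected graph on $n$ vertices, and let $Z$ be an independent set such that $H=G-Z$ is non-empty and connected. For $T\subseteq Z$, let $\mP_T$ be the finest partition of $V(H)$ in which each $N(z)$ with $z\in T$ lies within a part, and let $r(T)$ be its rank. If $T$ contains each vertex of $Z$ independently with probability $1/y$, then
$$
  Q_G(y)\le (y+1)y^{n-1}\,\E\bigl[y^{-r(T)}\bigr].
$$
\end{lemma}

\begin{proof}
A $(y+1)$-colouring of $H$ leaves $(y-1)+1$ colours for a vertex $z\in Z$ if $N(z)$ is monochromatic, and at most $y-1$ colours otherwise. Expanding the product over $Z$ gives
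$$
  Q_G(y)\le\sum_{T\subseteq Z}(y-1)^{|Z|-|T|}F_T,
$$
where $F_T$ counts the colourings of $H$ that are constant on every part of $\mP_T$. If a part contains an edge, then $F_T=0$. Otherwise, identifying the vertices in each part produces a connected graph of order $|H|-r(T)$, and (\ref{eq:tree}) gives $F_T\le(y+1)y^{|H|-r(T)-1}$. The lemma follows, since $T$ has probability $(y-1)^{|Z|-|T|}y^{-|Z|}$.
\end{proof}

The next lemma is a form of Lov\'asz's bound on the size of a hypergraph forest \cite{Lo79}; see also Parekh \cite{Pa}. We include the short linear algebra proof.

\begin{lemma}\label{lem:rank}
Let $Z$ be an independent set in a $k$-vertex-critical graph $G$, and let $\mP$ be a partition of $U=V(G)\sm Z$ of rank $r$. Then at most $\binom rd$ vertices of $Z$ have their neighbourhood within a part of $\mP$.
\end{lemma}

\begin{proof}
Let $Z'$ be the set of these vertices. Let $V\subseteq\R^U$ be spanned by the differences $e_u-e_v$ of unit vectors with $u$ and $v$ in the same part, so that $\dim V=r$. For each $z\in Z'$, fix a colouring $c_z$ of $G-z$ with the colours $0,\dots,d$. It does not extend to $z$, so $z$ has neighbours $u_0,\dots,u_d$ with $c_z(u_i)=i$. Put
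$$
  \xi_z=(e_{u_1}-e_{u_0})\wedge\dots\wedge(e_{u_d}-e_{u_0})\in\textstyle\bigwedge^dV .
$$
Let $\psi_z:\R^U\to\R^d$ be the linear map that sends $e_u$ to $0$ if $c_z(u)=0$, and to the $i$th unit vector if $c_z(u)=i\ge1$. The induced map on the $d$th exterior power is non-zero at $\xi_z$. If $z'\ne z$, then the $d+1$ neighbours chosen for $z'$ all avoid the colour $c_z(z')$ under $c_z$. Two of them therefore share a colour, and the induced map vanishes at $\xi_{z'}$. Hence the $\xi_z$ are linearly independent, and $|Z'|\le\binom rd$.
\end{proof}

Finally, we need a gadget of the kind familiar from NP-completeness proofs for colouring \cite{GJS}. Suppose that a graph has a distinguished clique $\kappa_0,\dots,\kappa_d$. A colouring is \emph{normal} if it uses the colours $0,\dots,d$ and gives colour $i$ to $\kappa_i$ for each $i$.

\begin{lemma}\label{lem:gadget}
Let $v_1,\dots,v_a$ be vertices of such a graph, and let $\Gamma\subseteq\{0,\dots,d\}^a$. One can add a number of vertices bounded in terms of $a$ and $d$, and no edges between old vertices, so that a normal colouring $c$ of the old graph extends to a normal colouring of the new one if and only if $(c(v_1),\dots,c(v_a))\in\Gamma$.
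\end{lemma}

\begin{proof}
It is enough to exclude a single tuple $(\gamma_1,\dots,\gamma_a)$. If $\gamma_i=0$, let $w_i=v_i$. Otherwise let $w_i$ be a new vertex adjacent to $v_i$ and to every $\kappa_j$ with $j\notin\{0,\gamma_i\}$. Then $w_i$ can always be coloured, and it is forced to have colour $0$ exactly when $c(v_i)=\gamma_i$. Add a cycle $s_1\dots s_{2a+1}$ and join all its vertices to $\kappa_3,\dots,\kappa_d$. Join $s_i$ to $w_i$ if $i\le a$, and to $\kappa_0$ if $i>a$.

If every $w_i$ has colour $0$, then only the colours $1$ and $2$ are available on this odd cycle, so it cannot be coloured. Otherwise take the largest $i$ such that $w_i$ has a non-zero colour. Give $s_i$ colour $0$ and colour greedily around the cycle, finishing at $s_{i+1}$. This succeeds because each vertex of the cycle starts with at least two available colours, and those of $s_{i+1}$ are $1$ and $2$.
\end{proof}

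\section{Proof of Theorem \ref{thm:main}}

In this section $y\ge3$ is an integer and
$$
  \theta=1-\frac1y+\frac1{y^2}<1 .
$$
We prove two estimates, one for large $\tau(G)$ and one for small $\tau(G)$.

\begin{lemma}\label{lem:large}
If $G$ is a connected graph on $n$ vertices with minimum degree at least $3$, then
$$
  Q_G(y)\le(y+1)y^{n-1}\theta^{\tau(G)/22}.
$$
\end{lemma}

\begin{proof}
Starting from a non-empty set $S_0$, we grow a set $S$ until it equals $V(G)$. Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. If $\partial S$ contains two adjacent vertices, we add both in a \emph{double step}. Otherwise we add one vertex of $\partial S$ in a \emph{single step}. A colouring of $G[S]$ has at most $y$ extensions in a single step, and at most $y^2-(y-1)=\theta y^2$ in a double step. So if there are $g$ double steps, then
\begin{equation}\label{eq:growth}
  Q_G(y)\le(1+1/y)^{|S_0|}\,y^n\theta^g .
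\end{equation}
Since double steps take priority, the following holds.
\begin{itemize}
\item[$(*)$] If $v$ is added in a single step and its neighbour $w$ is added later, then no neighbour of $w$ belonged to $S$ before $v$ was added.
\end{itemize}

First run the process from one vertex. Let $g$ be the number of double steps and $F$ the set of the $2g$ vertices added in them. By $(*)$, each vertex of $G-F$ has at most one earlier neighbour in $G-F$. Thus $G-F$ is a forest, and in particular $F\neq\emptyset$.

Now run the process from $S_0=F$. Let $g'$ be the number of double steps and $F'$ the set of the $2g'$ vertices added in them. Let $J_1,\dots,J_p$ be the components of $G-F-F'$ that have an edge; each is a tree. By $(*)$ for the second run, the $|J_i|-1$ edges of $J_i$ have distinct later ends, and these ends have no neighbours in $F$. The degrees of these ends sum to at least $3(|J_i|-1)$ in $G$, and to at most $2(|J_i|-1)-1$ in $J_i$. Hence at least $|J_i|$ edges join $J_i$ to $F'$. Counting the edges of the forest induced by $F'$ and all the $J_i$, we get
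$$
  \sum_{i}(2|J_i|-1)\le|F'|+\sum_i|J_i| .
$$
So $G-F-F'$ has at most $|F'|$ edges, and $\tau(G)\le|F|+2|F'|=2g+4g'$.

We have $(1+1/y)\theta^2=(1+y^{-3})\theta\le1$. Applying (\ref{eq:growth}) to both runs therefore gives $Q_G(y)\le(y+1)y^{n-1}\theta^{h}$, where $h=\max\{g,\,g'-4g\}$. Finally, $\tau(G)\le18g+4(g'-4g)\le22h$.
\end{proof}

\begin{lemma}\label{lem:small}
If $G$ is a $k$-vertex-critical graph on $n$ vertices and $s\ge0$ is real, then
$$
  Q_G(y)\le(y+1)y^{n-1}\Bigl(y^{-s}+\theta^{\,n-2\tau(G)-s^d/d!}\Bigr).
$$
\end{lemma}

\begin{proof}
Start with the subgraph $H$ induced by a smallest vertex cover. While $H$ is disconnected, some vertex outside $H$ has neighbours in two components of $H$, and we add it to $H$. We end with a connected graph $H=G-Z$, where $Z=\{z_1,\dots,z_p\}$ is independent and $p\ge n-2\tau(G)$.

Let $T$ be the random set of Lemma~\ref{lem:identify}, and put $T_i=T\cap\{z_1,\dots,z_i\}$. Call $z_i$ \emph{fresh} if $N(z_i)$ does not lie within a part of $\mP_{T_{i-1}}$. Let $a_i$ be the number of fresh vertices among $z_1,\dots,z_i$, and let
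$$
  \Phi_i=y^{-r(T_i)}\theta^{-a_i}.
$$
Condition on $T_{i-1}$, which determines whether $z_i$ is fresh. If it is not, then $\Phi_i=\Phi_{i-1}$. If it is, then with probability $1/y$ it enters $T$ and the rank grows by at least one. In this case the conditional expectation of $\Phi_i/\Phi_{i-1}$ is at most $(1-1/y+1/y^2)/\theta=1$. Hence $\E[\Phi_p]\le\Phi_0=1$.

The neighbourhood of a vertex of $Z$ that is not fresh lies within a part of $\mP_T$. So if $r(T)\le s$, then Lemma~\ref{lem:rank} gives $a_p\ge n-2\tau(G)-s^d/d!$. For every $T$ we thus have
$$
  y^{-r(T)}\le y^{-s}+\theta^{\,n-2\tau(G)-s^d/d!}\,\Phi_p .
$$
Take expectations and apply Lemma~\ref{lem:identify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be $k$-vertex-critical of order $n$, and define $\lambda>0$ by $\theta^\lambda=1/y$. If $\tau(G)\ge22\lambda\mu$, then Lemma~\ref{lem:large} gives $Q_G(y)\le(y+1)y^{n-1-\mu}$. Otherwise put $s=\mu-45\,d!\,\lambda$, which is positive for large $n$. Then
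$$
  \frac{s^d}{d!}=n\Bigl(\frac s\mu\Bigr)^d\le\frac{ns}{\mu}=n-45\lambda\mu^{d-1}\le n-45\lambda\mu ,
$$
so $n-2\tau(G)-s^d/d!\ge\lambda\mu$. By Lemma~\ref{lem:small},
\begin{equation}\label{eq:explicit}
  Q_G(y)\le2(y+1)\,y^{\,n-1-\mu+45\,d!\,\lambda}.
\end{equation}
This proves the upper bound.

For the lower bound, take $G$, $Y$ and $Z$ from Theorem~\ref{thm:cover}, which is proved in the next section. Since $G$ is $k$-critical and $y\ge k-1$, the graph $G-Y-Z$ has a colouring with colours from $[y]$. Give all of $Y$ the colour $y+1$. Any map from $Z$ to $[y]$ now completes a colouring of $G$. Hence $Q_G(y)\ge y^{|Z|}\ge y^{n-\mu-O(\log n)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}

In this section the colours are $0,\dots,d$, so there are $k-1$ of them. We define a set $Y$ and a family of $(d+1)$-subsets of $Y$, called \emph{constraints}. A \emph{labelling} is an arbitrary assignment of colours to $Y$. It \emph{violates} a constraint if it uses all $d+1$ colours on it. In the final graph, the constraints will be the neighbourhoods of the vertices of $Z$. This way of looking at independent sets in critical graphs goes back to \cite{Si,Lo73}.

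We need about $|Y|^d/d!$ constraints, which is as many as Lemma~\ref{lem:rank} permits, and we can afford only $O(\log n)$ vertices outside $Y\cup Z$. Informally, these few vertices write down the addresses of $d-1$ elements $b_2,\dots,b_d$ of $Y$. A signal sent down a binary tree inside $Y$ forces $b_i$ to take colour $i$. A violated constraint is then found on a path whose colours must change from $1$ to $0$, and the change can be placed anywhere on the path.

\medskip
\noindent\emph{Cells and slabs.}
Let $n$ be large, and put $t=\lceil\log_2n\rceil$ and $q=3d$. Order the non-empty binary words of length at most $t$ lexicographically, with each word before its extensions. Let $R$ consist of the first $\lceil\mu/q\rceil+d^2t$ words. A \emph{cell} is a pair $(u,j)\in R\times[q]$; it has \emph{row} $u$ and \emph{column} $j$. The number $m$ of cells satisfies
\begin{equation}\label{eq:m}
  \mu+d^2qt\le m\le\mu+O(t).
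\end{equation}
For $\ell\in[t]$, let $u[\ell]$ be the $\ell$th letter of $u$, or the symbol $*$ if $u$ has fewer than $\ell$ letters. Write $u\prec_\ell v$ if $u$ and $v$ agree in their first $\ell-1$ letters, $u[\ell]=0$ and $v[\ell]=1$. Write $u\prec v$ if this holds for some $\ell$. The relation $\prec$ is transitive, and two words are \emph{comparable} under it exactly when neither is a prefix of the other. We apply all of this notation to cells through their rows.

For $j\in[q]$, $\ell\in[t]$ and $\varepsilon\in\{0,1,*\}$, the \emph{slab} $X(j,\ell,\varepsilon)$ is the set of cells $v$ in column $j$ with $v[\ell]=\varepsilon$. Slabs with different indices are regarded as different. For any distinct cells $v$ and $b$, some slab contains $v$ but not $b$.

\medskip
\noindent\emph{Leads and wires.}
For each $h\in[q]$ we introduce a \emph{source} $(\emptyset,h)$, where $\emptyset$ is the empty word. A \emph{lead} $L=L(b,\ell,h,h')$ is specified by a cell $b=(u,j)$, called its \emph{end}, a position $\ell\in[t]$, and two distinct \emph{auxiliary columns} $h,h'\ne j$. Let $s$ be the length of $u$, and let $u^i$ be its prefix of length $i$. The elements of $L$ are, in order,
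$$
  (u^0,h),\ (u^1,h),\ \dots,\ (u^{s-1},h),\ (u,h'),\ (u,j).
$$
The first is a source and the others are cells. A \emph{step} of $L$ is a pair of consecutive elements. For $i\in[s]$, the $i$th step goes from $(u^{i-1},h)$ to $(u^i,h'')$ with $h''\in\{h,h'\}$, and $L$ marks it with the symbol $\omega(h,h'',i,u[i])$. The last step is marked with the symbol $\omega'(h',j,\ell,u[\ell])$. The symbols that occur in this way are called \emph{wires}, of the first and second kind respectively.

For a wire $\omega$, let $M_\omega$ be the set of all pairs that some lead marks with $\omega$. The pairs of $\omega(h,h'',i,\varepsilon)$ have the form $\{(w,h),(w\varepsilon,h'')\}$ with $w$ of length $i-1$. The pairs of $\omega'(h',j,\ell,\varepsilon)$ have the form $\{(w,h'),(w,j)\}$ with $w[\ell]=\varepsilon$. Two facts follow.
\begin{itemize}
\item[(W1)] The pairs in $M_\omega$ are pairwise disjoint.
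\item[(W2)] If a lead $L$ marks a step with $\omega$, then every other pair in $M_\omega$ is disjoint from $L$.
\end{itemize}

\medskip
\noindent\emph{The set $Y$.}
The set $Y$ consists of the cells, the \emph{constants} $p_0,\dots,p_d$, and the following $O(t)$ \emph{switches}: the sources, the wires, a \emph{root} $\rho_{j,\ell}$ for each $j\in[q]$ and $\ell\in[t]$, and a \emph{ban} $\beta(X,\gamma)$ for each slab $X$ and each $\gamma\in[d]$. In a labelling, a source or a root is \emph{on} if it has colour $1$, a wire is \emph{on} if it has colour $2$, and a ban is \emph{on} if it has colour $0$. The \emph{switches of the lead} $L(b,\ell,h,h')$ are its source, the wires marking its steps, and the ban $\beta(X(j,\ell,b[\ell]),1)$, where $j$ is the column of $b$.

\medskip
\noindent\emph{Tracks.}
A \emph{chain} is a set $B$ of $d-1$ cells $b_2\prec\dots\prec b_d$. Take a chain $B$, a column $j$, and a position $\ell$ with $b_2[\ell]=1$. Let $A(B,j,\ell)$ be the set of cells $a$ in column $j$ with $a\prec_\ell b_2$. Its rows are all the words of length at most $t$ that begin with the first $\ell-1$ letters of $b_2$ followed by $0$. They form a non-empty interval of $R$, which comes before the row of $b_2$. Choose an integer $s$ with
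\begin{equation}\label{eq:length}
  0\le s<|A(B,j,\ell)|,
\end{equation}
and let $a_1,\dots,a_s$ be the first $s$ cells of $A(B,j,\ell)$ in lexicographic order. The \emph{track} $(B,j,\ell)$ is the sequence
$$
  \rho_{j,\ell},\ a_1,\ \dots,\ a_s,\ p_0 .
$$
The numbers $s$ are chosen separately for each track. They are arbitrary for now, and will be used at the end to adjust the number of vertices.

\medskip
\noindent\emph{Constraints.}
There are three types, each of size $d+1$.
\begin{itemize}
\item \emph{Wire constraints}: $\{v,v',\omega\}\cup\{p_i:3\le i\le d\}$, for each wire $\omega$ and each $\{v,v'\}\in M_\omega$.
\item \emph{Ban constraints}: $\{v,\beta(X,\gamma)\}\cup\{p_i:i\in[d]\sm\{\gamma\}\}$, for each ban $\beta(X,\gamma)$ and each $v\in X$.
\item \emph{Track constraints}: $B\cup\{v,v'\}$, for each track $(B,j,\ell)$ and each two consecutive elements $v,v'$ of it.
\end{itemize}
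Suppose that each $p_i$ has colour $i$. If $\omega$ is on, then its constraint for $\{v,v'\}$ is violated exactly when this pair is coloured $\{0,1\}$. If $\beta(X,\gamma)$ is on, then its constraint for $v$ is violated exactly when $v$ has colour $\gamma$.

Any two cells of a track constraint are comparable or lie in the same column. The end of a lead is incomparable with the other cells of that lead, and lies in a different column. Therefore:
\begin{itemize}
\item[(T)] No track constraint contains both the end of a lead and another cell of that lead.
\end{itemize}

\medskip
\noindent\emph{Modes.}
A \emph{mode} is a set of switches of one of two types.
\begin{itemize}
\item A \emph{main mode} is given by a track $(B,j,\ell)$ and leads $L_2,\dots,L_d$ with ends $b_2,\dots,b_d$. The $2(d-1)$ auxiliary columns must be distinct, and must differ from $j$ and from the columns of the cells of $B$. The mode consists of $\rho_{j,\ell}$, the switches of the leads, and all bans $\beta(X,i)$ with $2\le i\le d$ and $b_i\notin X$.
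\item A \emph{test mode} $(L,\gamma,X)$ is given by a lead $L$ with end $b$, a colour $\gamma\ge2$, and a slab $X$ containing $b$. It consists of the switches of $L$ and all bans $\beta(X',\gamma')$ with $\gamma'\ge2$, except those for which $\gamma'=\gamma$, $b\in X'$ and $X'\ne X$.
\end{itemize}
A labelling is \emph{admissible} if each $p_i$ has colour $i$ and all switches of some mode are on.

\begin{lemma}\label{lem:forced}
Every admissible labelling violates a constraint.
\end{lemma}

\begin{proof}
Suppose that no constraint is violated, and fix a mode whose switches are on. If it is a test mode, then its bans confine every cell to the colours $0$ and $1$. If it is a main mode, then for $2\le i\le d$ its bans exclude colour $i$ from every cell other than $b_i$.

Let $L$ be a lead of the mode. In both cases, the cells of $L$ other than its end have colours in $\{0,1\}$. The source has colour $1$ and no step is coloured $\{0,1\}$. So these cells all have colour $1$, and the end does not have colour $0$. The ban of $L$ excludes colour $1$ from the end as well.

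For a test mode this is already a contradiction. For a main mode it shows that each $b_i$ has colour $i$. The track of the mode starts with colour $1$, finishes with colour $0$, and uses no other colour. Two consecutive elements of it are therefore coloured $\{0,1\}$, and together with $B$ they form a violated constraint.
\end{proof}

\begin{lemma}\label{lem:unique}
For every constraint $e$, some admissible labelling violates $e$ and no other constraint.
\end{lemma}

\begin{proof}
In each case below we choose a mode and colour some cells. All other cells get colour $0$, and at most one cell has colour $2$. The labelling is then completed as follows. Each $p_i$ gets colour $i$, and the switches of the mode are turned on. The remaining sources and roots get colour $0$. A remaining ban $\beta(X,\gamma)$ gets a colour from $[d]\sm\{\gamma\}$, so that each of its constraints has a repeated colour. A remaining wire $\omega$ gets colour $1$ if some pair in $M_\omega$ is coloured $\{1,2\}$, and colour $0$ otherwise. By (W1), at most one pair in $M_\omega$ contains colour $2$, so no constraint of this wire is violated. It remains to examine the track constraints and the constraints of the wires and bans in the mode.

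\smallskip
\emph{Case 1: $e$ is the constraint of a wire $\omega$ for a pair $\{v,v'\}$.}
Take a lead $L$ that marks this pair with $\omega$, say with $v$ before $v'$, and take any test mode with lead $L$. Give colour $1$ to the elements of $L$ up to and including $v$. By (W2), $e$ is the only violated wire constraint. No cell has a colour greater than $1$, and the column containing the end of $L$ has colour $0$ throughout. So no ban or track constraint is violated.

\smallskip
\emph{Case 2: $e$ is the constraint of a ban $\beta(X,\gamma)$ for a cell $v$.}
Let $X=X(j,\ell,\varepsilon)$. Take a lead $L=L(v,\ell,h,h')$ and the test mode $(L,\max\{\gamma,2\},X)$. Give colour $\gamma$ to $v$ and colour $1$ to the rest of $L$. By (W2), no wire constraint is violated. The only ban for colour $1$ in the mode is $\beta(X,1)$, and $X$ meets $L$ only in $v$. If $\gamma\ge2$, then $\beta(X,\gamma)$ is the only ban for colour $\gamma$ in the mode whose slab contains $v$. Hence $e$ is the only violated ban constraint. All roots have colour $0$, so a violated track constraint would contain a cell of colour $2$ and a cell of colour $1$. These would be $v$ and another cell of $L$, contrary to (T).

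\smallskip
\emph{Case 3: $e=B\cup\{v,v'\}$, where $v$ immediately precedes $v'$ on the track $(B,j,\ell)$.}
Let $A=A(B,j,\ell)$, and let $u$ be the common prefix of length $\ell$ of its rows. For $2\le i\le d$ we have $u\prec b_i$, say $u\prec_{\ell_i}b_i$. Thus $b_i[\ell_i]=1$, while $a[\ell_i]=0$ for all $a\in A$. So if $j_i$ is the column of $b_i$, then the slab $X_i=X(j_i,\ell_i,1)$ is disjoint from $A$. Since $q\ge3d-2$, there are leads $L_i=L(b_i,\ell_i,h_i,h_i')$ that form a main mode with this track. Give colour $i$ to $b_i$ and colour $1$ to the rest of $L_i$. Give colour $1$ also to the elements of the track up to and including $v$. Then $e$ is violated.

Every cell of colour $1$ lies in $A$ or in an auxiliary column, so $X_i$ contains no such cell. The bans for colour $1$ in the mode are the $\beta(X_i,1)$, and the slabs of its bans for a colour $i\ge2$ avoid $b_i$. Hence no ban constraint is violated.

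Next let $\omega$ be a wire of $L_i$. No step of $L_i$ contains colour $0$. By (W2), the other pairs in $M_\omega$ avoid $L_i$, and all cells outside $L_i$ in the columns $h_i$ and $h_i'$ have colour $0$. If $\omega$ is of the first kind, then such a pair has colour $0$ twice. If $\omega$ is of the second kind, then such a pair consists of a cell of colour $0$ and a cell of $X_i$. Hence no wire constraint is violated.

Finally, let $e'=B'\cup\{w,w'\}$ be a violated constraint of a track $(B',j',\ell')$. It contains the colours $2,\dots,d$, so $B\subseteq e'$. Let $c$ be its element of colour $1$. By (T), $c$ is not a cell of any $L_i$. So $c$ lies on the track $(B,j,\ell)$, and either $c=\rho_{j,\ell}$ or $c\in A$. Distinct tracks with the same chain share only $p_0$. Thus if $B'=B$, then $(j',\ell')=(j,\ell)$ and $e'=e$.

Suppose that $B'\ne B$. Then one of $w,w'$ lies in $B$, and it precedes all cells of $B'$ under $\prec$. It follows that $b_2\prec b'$ for every $b'\in B'$. So neither $b_2$ nor $c$ belongs to $B'$, and $\{w,w'\}=\{c,b_2\}$. If $c=\rho_{j,\ell}$, then $\ell'=\ell$ and $b_2\in A(B',j',\ell)$. This gives $b_2[\ell]=0$, whereas $b_2[\ell]=1$. If $c\in A$, then the rows of $c$ and $b_2$ are consecutive in $R$. But by (\ref{eq:length}), the last row of $A$ lies strictly between them. Both possibilities are contradictory, so $e$ is the only violated constraint.
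\end{proof}

\begin{lemma}\label{lem:control}
There is a graph $D$ with vertex set $Y\cup W$, where $|W|=O(t)$ and $W$ contains a clique $\kappa_0,\dots,\kappa_d$, such that $Y$ is independent in $D$ and a labelling of $Y$ extends to a normal colouring of $D$ if and only if it is admissible. The graph $D$ does not depend on the choices made in $(\ref{eq:length})$.
\end{lemma}

\begin{proof}
We describe a mode by the following data. The \emph{header} records the type of the mode, the columns involved and, for a test mode, the colour $\gamma$. It has $O(1)$ bits. The rows of the ends of the leads are written as at most $d-1$ strings in $\{0,1,*\}^t$. The positions belonging to the leads, and to the track or the slab $X$, are written as at most $d$ indicator vectors in $\{0,1\}^t$. In all there are $O(t)$ bits.

Apart from conditions on the header, such data describe a mode exactly when the following hold. Each string is a non-empty binary word padded with the symbol $*$, and this word does not come after the last word of $R$. Each indicator vector has exactly one entry $1$. For a main mode, $b_2\prec\dots\prec b_d$ and $b_2[\ell]=1$. Each condition can be checked in one pass through the positions $1,\dots,t$, carrying $O(1)$ bits from one position to the next. So a Boolean circuit with $O(t)$ gates of fan-in at most two decides whether the data describe a mode.

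Whether a given switch belongs to the described mode depends on only $O(1)$ of the bits. For a source, the header suffices. Every other switch has one position $i\in[t]$ among its indices, and it suffices to know the header and the entries of the strings and vectors in positions $i$ and $i+1$. Position $i+1$ is needed only when $i<t$, to tell whether a word ends at position $i$.

Start with the independent set $Y$, the clique $\kappa_0,\dots,\kappa_d$, and one isolated vertex for each bit and each gate. Use Lemma~\ref{lem:gadget} to impose these requirements: each bit has colour $0$ or $1$; each gate has the value determined by its inputs; the circuit accepts; each $p_i$ has colour $i$; and each switch is on if it belongs to the described mode. There are $O(t)$ requirements and each involves $O(1)$ vertices. The resulting graph $D$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
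Form $G_0$ from $D$ by adding, for each constraint $e$, a vertex $z_e$ with $N(z_e)=e$. We first show that the tracks can be chosen so that $|G_0|=n-k-1$.

There are $O(mt)$ wire and ban constraints, and at most $qtm^{d-1}$ tracks. If $s=0$ for every track, then $|G_0|=O(tm^{d-1})=o(n)$. If $s$ is as large as possible for every track, then the number of track constraints is $\sum|A(B,j,\ell)|$. This is the number of $d$-sets of pairwise comparable cells. A row has at most $t$ non-empty prefixes, so at most $2qtm$ ordered pairs of cells are equal or incomparable. By (\ref{eq:m}), the number of track constraints is then at least
$$
  \frac1{d!}\Bigl(m^d-\binom d2\,2qt\,m^{d-1}\Bigr)\ge\frac{m^{d-1}(m-d^2qt)}{d!}\ge\frac{\mu^d}{d!}=n .
$$
Increasing one of the numbers $s$ by one adds exactly one vertex to $G_0$. Hence some choice gives $|G_0|=n-k-1$, and we fix it.

The graph $G_0$ is not $(k-1)$-colourable. Indeed, after permuting the colours, a $(k-1)$-colouring would be normal. By Lemmas~\ref{lem:control} and~\ref{lem:forced} it would violate a constraint $e$, leaving no colour for $z_e$. On the other hand, Lemmas~\ref{lem:unique} and~\ref{lem:control} show that $G_0-z_e$ is $(k-1)$-colourable for every $e$.

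Let $G_1$ be a $k$-critical subgraph of $G_0$. It contains every $z_e$. It also contains all $k-1$ neighbours of $z_e$, since its minimum degree is at least $k-1$. Every cell lies in a ban constraint, so $G_1$ contains all the cells. Thus $G_1$ omits only $O(t)$ vertices of $G_0$.

Let $G_2$ be a $k$-critical graph of order $n-|G_1|+1\ge k+2$, and let $G$ be a Haj\'os sum of $G_1$ and $G_2$. Then $G$ is $k$-critical and has $n$ vertices. Let $Z$ consist of the vertices $z_e$ that are not incident with the edge deleted from $G_1$. The sets $Z$ and $Y\cap V(G_1)$ are independent in $G$, and the second contains all neighbours of the first. By (\ref{eq:m}),
$$
  |Z|\ge|G_0|-|Y|-|W|-1\ge n-\mu-O(\log n).
$$
This proves the first assertion, and with it the upper bound on $\tau_k(n)$.

For the lower bound, consider a $k$-critical graph of order $n$ with a vertex cover of size $\tau\le\mu$. Lemma~\ref{lem:rank}, applied to the partition of the cover into one part, gives
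$$
  n-\mu\le n-\tau\le\frac{\tau^d}{d!}=n\Bigl(\frac\tau\mu\Bigr)^d\le\frac{n\tau}\mu .
$$
Hence $\tau\ge\mu-\mu^2/n\ge\mu-d!$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that criticality lowers Tomescu's bound by a factor that is exponential in $n^{1/(k-2)}$, and it identifies the constant in that exponent. The number of colours need not be fixed. The graphs of Theorem~\ref{thm:cover} do not depend on $x$, and $\lambda=O(y\log y)$ in (\ref{eq:explicit}). So for fixed $k$ we have $f_k(n,x)=(x-1)^{n-(1+o(1))\mu}$ whenever $x\ge k$ and $x\log x=o(\mu)$.

We have not found the exact value of $f_k(n,x)$ or the extremal graphs. The polynomial gap in Theorem~\ref{thm:main} comes from the term $O(\log n)$ in Theorem~\ref{thm:cover}, and we do not know whether that term can be replaced by a constant.

\end{document}
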